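# A short proof of the exchange and invertibility relations for the level-one vertex operators of $U_q(\widehat{sl}(2|1))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Yang and Zhang that the level-one vertex operators of $U_q(\widehat{sl}(2|1))$ obey the graded Faddeev–Zamolodchikov algebra and the invertibility relations. Each exchange relation is generated from one of its components by $q$-commutators with the Chevalley generators, so no contour integral is needed. We also prove the irreducibility of the underlying modules, which entered the original theorem as a conjecture.

## 1. Introduction

In the algebraic approach to solvable lattice models, a half-infinite chain is replaced by a highest weight module of a quantum affine algebra. The $q$-vertex operators of Frenkel and Reshetikhin [1] add or remove a site. As Davies, Foda, Jimbo, Miwa and Nakayashiki showed for the XXZ chain [2, 3], the local structure of the model is encoded in the exchange and invertibility relations of these operators.

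For superalgebras of type A, the level-one modules and vertex operators were bosonized by Kimura, Shiraishi and Uchiyama [4]. Yang and Zhang [5] obtained the exchange and invertibility relations for $U_q(\widehat{sl}(2|1))$. This result (their Theorem 4, comprising their Propositions 5 and 6) is the foundation of their treatment of the $q$-deformed supersymmetric $t$-$J$ model. They write the components as single and double contour integrals and use the technique of [6], so a product of two components involves up to four integrations. Kojima [7] extended the relations to $U_q(\widehat{sl}(M|N))$, also by direct computation. The irreducibility of the bosonic modules is left as a conjecture in [4, 5, 7].

In this paper we prove the theorem of Yang and Zhang by linear algebra. Each vertex operator has one component that involves no integral, and the exchange of two such components is a single normal ordering. Three twisted derivations, one for each node of the affine Dynkin diagram, move the components cyclically and produce the other eight entries of the relation. Rationality of the matrix elements, and regularity at the points of invertibility, come out of the same argument. Like [5] and [7], we start from the bosonization in [4]. No result of [5] or [7] is used.

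Several ingredients are classical. Relating two eigenspaces of an R-matrix through the affine generator goes back to Jimbo [8]. Proving invertibility by Schur's lemma and one matrix element is the method of [2, 3]. Our irreducibility proof uses the vacuum spaces of Lepowsky and Wilson [9], whose quantum version appears in [10]. For the undeformed modules see Kac and Wakimoto [11].

Section 2 recalls the bosonization, and section 3 proves irreducibility. In section 4 we derive the relations and conclude with the main result, Theorem 2.

## 2. Preliminaries

Throughout, $q\in\mathbf C^\times$ is not a root of unity, $\kappa=q-q^{-1}$ and $[s]_q=(q^s-q^{-s})/\kappa$. The parity of $X$ is $[X]$. We write $[X,Y]_a=XY-(-1)^{[X][Y]}aYX$ and $[X,Y]=[X,Y]_1$.

### 2.1 The algebra and its evaluation modules

The algebra $U_q(\widehat{sl}(2|1))$ [12] is generated by the derivation $d$ and the Chevalley generators $e_r,f_r,t_r^{\pm1}$ $(r=0,1,2)$, of which $e_0,f_0,e_2,f_2$ are odd. Let $U'$ be the subalgebra generated without $d$. The coproduct is
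$$\Delta(t_r)=t_r\otimes t_r,\qquad \Delta(e_r)=e_r\otimes1+t_r\otimes e_r,\qquad \Delta(f_r)=f_r\otimes t_r^{-1}+1\otimes f_r .$$

The evaluation module $V_z$ and its dual $V_z^{*S}$ have bases $v_j$ and $v_j^*$, with parities $[1]=[2]=1$, $[3]=0$. Put $\epsilon_{ij}=(-1)^{[i][j]}$. The actions, listed for $r=0,1,2$, are
$$\begin{aligned}
V_z:&\quad e_r=-zE_{31},\ E_{12},\ E_{23}, &&f_r=z^{-1}E_{13},\ E_{21},\ E_{32},\\
V_z^{*S}:&\quad e_r=qzE_{13},\ -q^{-1}E_{21},\ q^{-1}E_{32}, &&f_r=(qz)^{-1}E_{31},\ -qE_{12},\ -qE_{23}.
\end{aligned}$$
On $V_z$ we have $t_r=q^{-E_{11}-E_{33}},\ q^{E_{11}-E_{22}},\ q^{E_{22}+E_{33}}$. On $V_z^{*S}$ the $t_r$ act by the inverse matrices.

### 2.2 Bosonization at level one

Let $a_{11}=2$, $a_{12}=a_{21}=-1$ and $a_{22}=0$. Take bosons $h^1,h^2,c$ whose nonzero commutators are
$$[h^r_s,h^{r'}_{-s}]=\frac{[a_{rr'}s]_q[s]_q}{s},\quad [c_s,c_{-s}]=\frac{[s]_q^2}{s},\quad [h^r_0,Q_{h^{r'}}]=a_{rr'},\quad [c_0,Q_c]=1 .$$
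For any boson $x$ and any series $g$, put
$$x(z;\nu)=Q_x+x_0\ln z-\sum_{s\ne0}\frac{x_s}{[s]_q}q^{-\nu|s|}z^{-s},\qquad \partial g(z)=\frac{g(qz)-g(q^{-1}z)}{\kappa z}.$$

The Fock space $F$ is generated by the negative modes from the vectors
$$|m,n,p\rangle=e^{mQ_{h^1}+nQ_{h^2}+pQ_c}|0\rangle,\qquad m,n,p\in\mathbf Z .$$
We also regard the labels as operators, so that $h^1_0=2m-n$, $h^2_0=-m$ and $c_0=p$. The parity is $n$ mod 2. Let $F_\alpha$ be the subspace on which $p-n=\alpha$.

Give $x_{-s}$ the degree $s$ and $|m,n,p\rangle$ the degree
$$m^2-mn+\tfrac12p(p+1),\tag{2.1}$$
and let $d=-\deg$. The subspaces with fixed labels and degree are finite dimensional. Define
$$\eta(z)=\sum_s\eta_sz^{-s-1}={:}e^{c(z;0)}{:},\qquad \xi(z)=\sum_s\xi_sz^{-s}={:}e^{-c(z;0)}{:},$$
and the currents $X^\pm_r(z)=\sum_sX^{\pm,r}_sz^{-s-1}$ by
$$X_1^\pm(z)=\pm{:}e^{\pm h^1(z;\pm\frac12)}{:}(-1)^m,\quad X_2^+(z)={:}e^{h^2(z;\frac12)}{:}\,\eta(z)(-1)^m,\quad X_2^-(z)={:}e^{-h^2(z;-\frac12)}{:}\,\partial\xi(z)(-1)^m .$$

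**Theorem 1** ([4, Proposition 2.1], in the Drinfeld realization of [12]). *Each $F_\alpha$ is a level-one module. For $r=1,2$ the action is $t_r=q^{h^r_0}$, $e_r=X_0^{+,r}$, $f_r=X_0^{-,r}$, and*
$$t_0=q(t_1t_2)^{-1},\qquad e_0=-[f_2,X_1^{-,1}]_{q^{-1}}(t_1t_2)^{-1},\qquad f_0=t_1t_2[X_{-1}^{+,1},e_2]_q .$$
*The image of $U'$ contains all $X^{\pm,r}_s$ and all $h^r_s$ with $s\neq0$.*

*Remark.* Our $F_\alpha$ is the space $F_{(\alpha;\beta-\alpha)}$ of [5] at $\beta=0$. Other values of $\beta$ multiply the operators by constants that cancel in all relations of section 4. We use three families of oscillators, as in [4] and in the character formulae of [5]. The fourth family in the notation of [5] would add a tensor factor on which nothing acts.

### 2.3 Level-one vertex operators

For an operator $Y$ of definite parity, define
$$\begin{aligned}
\tau_rY&=(-1)^{[f_r][Y]}\,t_rYt_r^{-1},&\nabla_rY&=Yf_r-f_r\,\tau_rY,\\
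\tau'_rY&=(-1)^{[e_r][Y]}\,t_r^{-1}Yt_r,&\nabla'_rY&=Ye_r-e_r\,\tau'_rY .
\end{aligned}$$
Since $\tau_r$ is multiplicative,
$$\nabla_r(XY)=X\,\nabla_rY+\nabla_rX\,\tau_rY,\tag{2.2}$$
and the same holds with primes.

Let $h^{*1}_s=-h^2_s$ and $h^{*2}_s=-h^1_s-(q^s+q^{-s})h^2_s$, with $Q_{h^{*1}}=-Q_{h^2}$ and $Q_{h^{*2}}=-Q_{h^1}-2Q_{h^2}$. The components of the vertex operators are
$$\begin{aligned}
\phi_3(z)&={:}e^{-h^{*2}(q^2z;-\frac12)}{:}\,\eta(q^2z)(-1)^{m+n},&\phi_2&=-\nabla_2\phi_3,&\phi_1&=\nabla_1\phi_2,\\
\phi^*_1(z)&={:}e^{h^{*1}(qz;-\frac12)}{:}(-1)^{m+n},&\phi_2^*&=-q^{-1}\nabla_1\phi_1^*,&\phi_3^*&=q^{-1}\nabla_2\phi_2^*,\\
\psi_1(z)&={:}e^{-h^{*1}(qz;\frac12)}{:}(-1)^{m+n},&\psi_2&=\nabla_1'\psi_1,&\psi_3&=\nabla_2'\psi_2,\\
\psi_3^*(z)&={:}e^{h^{*2}(z;\frac12)}{:}\,\partial\xi(z)(-1)^{m+n},&\psi_2^*&=q\nabla'_2\psi_3^*,&\psi_1^*&=-q\nabla_1'\psi_2^* .
\end{aligned}$$

The operators in the first column shift $(m,n,p)$ by $(1,2,1)$, $(0,-1,0)$, $(0,1,0)$ and $(-1,-2,-1)$. Hence $\phi_j,\psi_j$ map $F_\alpha$ to $F_{\alpha-1}$, and $\phi_j^*,\psi_j^*$ map it to $F_{\alpha+1}$. By (2.1), the coefficient of $z^s$ in any component raises the degree by $s$. This is the intertwining relation for $d$.

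**Proposition 1** ([4, Proposition 3.1]). *Each of $\Theta=\sum\phi_j\otimes v_j$, $\sum\phi_j^*\otimes v_j^*$, $\sum v_j\otimes\psi_j$, $\sum v_j^*\otimes\psi_j^*$ satisfies $\Theta(z)x=\Delta(x)\Theta(z)$ for $x\in U'$.*

Let $u$ be $\phi$ or $\phi^*$, let $w$ be $\psi$ or $\psi^*$, and let $\pi$ be the corresponding representation from section 2.1. Proposition 1 says that conjugation by $t_r$ multiplies $u_j$ and $w_j$ by $\pi(t_r)_{jj}^{-1}$, and that
$$\begin{aligned}
\nabla_ru_j&=(-1)^{[f_r]}\sum_k\pi(f_r)_{jk}u_k,&[u_j,e_r]&=(-1)^{[e_r]}\sum_k\pi(e_r)_{jk}\,t_ru_k,\\
\nabla'_rw_j&=\sum_k\pi(e_r)_{jk}w_k,&[w_j,f_r]&=\sum_k\pi(f_r)_{jk}\,t_r^{-1}w_k .
\end{aligned}\tag{2.3}$$
In particular we have the following table. Each $\nabla_r$ kills the components not listed.

| $r$ | $\nabla_r$ on $\phi(z)$ | $\tau_r$ on $\phi_1,\phi_2,\phi_3$ | $\nabla_r$ on $\phi^*(z)$ | $\tau_r$ on $\phi^*_1,\phi^*_2,\phi^*_3$ |
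|---|---|---|---|---|
| 0 | $\phi_1\mapsto-z^{-1}\phi_3$ | $-q,\ -1,\ q$ | $\phi_3^*\mapsto-(qz)^{-1}\phi_1^*$ | $-q^{-1},\ -1,\ q^{-1}$ |
| 1 | $\phi_2\mapsto\phi_1$ | $q^{-1},\ q,\ 1$ | $\phi_1^*\mapsto-q\phi_2^*$ | $q,\ q^{-1},\ 1$ |
| 2 | $\phi_3\mapsto-\phi_2$ | $-1,\ -q^{-1},\ q^{-1}$ | $\phi_2^*\mapsto q\phi_3^*$ | $-1,\ -q,\ q$ |

## 3. Level-one highest weight modules

The modes $sc_s/[s]_q$ are undeformed bosons, so the boson–fermion correspondence [13, §5.2] applies to the Fock space $\mathcal C$ of $c$ and $Q_c$. It states the following.

- The only nonzero anticommutators of the modes of $\eta,\xi$ are $\{\eta_s,\xi_{-s}\}=1$.
- The space $\mathcal C$ is the exterior algebra on $\xi_0,\xi_{-s},\eta_{-s}$ $(s>0)$ applied to the vacuum, which the other modes kill.

Thus $\mathcal C=\mathcal C_0\oplus\xi_0\mathcal C_0$, where $\mathcal C_0=\operatorname{Ker}\eta_0$ is irreducible under the modes with $s\ne0$. The projector onto $\mathcal C_0$ is $\eta_0\xi_0$.

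The boson $c$ enters the currents and vertex operators only through $\eta$ and $\partial\xi$, which anticommute with $\eta_0$. So all these operators commute or anticommute with $\eta_0$, according to the parity of their shift of $p$. In particular they preserve $\operatorname{Ker}\eta_0$, and
$$M_\alpha=F_\alpha\cap\operatorname{Ker}\eta_0$$
is a submodule.

We record weights modulo the null root, as in [5]. Put $\lambda_\alpha=(1-\alpha)\Lambda_0+\alpha\Lambda_2$ and
$$\mu_\alpha=\lambda_\alpha\ \ (\alpha\le0),\qquad\mu_1=\Lambda_1,\qquad\mu_\alpha=\lambda_{\alpha-1}\ \ (\alpha\ge2).$$

**Proposition 2.** *(i) $M_\alpha$ is the irreducible highest weight module $V(\mu_\alpha)$.*

*(ii) An operator on $F$ that preserves the labels $(m,n,p)$ and commutes with $U'$ and $\eta_0$ is a scalar.*

*Proof.* Write $F_\alpha=H\otimes W$. Here $H=\mathbf C[h^1_{-s},h^2_{-s}]_{s>0}$ and $W=\mathbf C[S^{\pm1}]\otimes\mathcal C$, where the power of $S$ records $m$ and $n=p-\alpha$.

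Since $\det([a_{rr'}s]_q)=-[s]_q^2\ne0$, the positive modes $h^r_s$ span all the partial derivatives on $H$. Hence a submodule of $F_\alpha$ has the form $H\otimes W'$, and an operator commuting with $U'$ has the form $1\otimes T$. The eigenvalues of $t_1,t_2$ determine $(m,p)$, so $W'$ and $T$ respect this grading.

Apply a current to $1\otimes W$ and take the constant term in $H$. The currents $X_1^\pm,X_2^+,X_2^-$ become
$$\pm S^{\pm1}z^{\pm(2m-n)}(-1)^m,\qquad\eta(z)(-z)^{-m},\qquad\partial\xi(z)(-z)^m .$$
So the operators $S^{\pm1}$, $\eta_s$ $(s\in\mathbf Z)$ and $\xi_s$ $(s\ne0)$ preserve $W'$ and commute with $T$.

(i) These operators act irreducibly on $\mathbf C[S^{\pm1}]\otimes\mathcal C_0$, so $M_\alpha$ is irreducible. It remains to find a highest weight vector. Note that $\eta_0|m,n,p\rangle=0$ exactly when $p\ge0$.

The generators $e_0,e_1,e_2$ have degrees $-1,0,0$ and shift the labels by $(-1,-1,-1)$, $(1,0,0)$, $(0,1,1)$. These shifts change the minimal degree (2.1) by $n-m-p$, $2m-n+1$ and $p-m+1$. Therefore all three generators kill $|m,2m,m\rangle$, which has weight $\lambda_{-m}$. They also kill $|0,-1,0\rangle$, of weight $\Lambda_1$, because the only image allowed by degree is a multiple of $|{-1},-2,-1\rangle\notin\operatorname{Ker}\eta_0$.

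A highest weight vector of weight $\mu_\alpha$ in $M_\alpha$ is therefore
$$|{-\alpha},-2\alpha,-\alpha\rangle\ \ (\alpha\le0),\qquad|0,-1,0\rangle\ \ (\alpha=1),\qquad\eta_0|1-\alpha,2-2\alpha,1-\alpha\rangle\ \ (\alpha\ge2).$$

(ii) Since $T$ preserves $m$ and commutes with $S$, it acts on $\mathcal C$ alone. The joint kernel of $\eta_s,\xi_s$ $(s>0)$ is spanned by $|0\rangle$ and $\xi_0|0\rangle$, which have different $p$. So $\xi_0|0\rangle$ is an eigenvector of $T$. It generates $\mathcal C$ under the modes commuting with $T$, and hence $T$ is a scalar. Finally, $\eta_0:F_\alpha\to F_{\alpha+1}$ is nonzero, so the scalar is independent of $\alpha$. $\square$

Part (i) is Conjecture 1 of [5].

## 4. Exchange relations of vertex operators

The matrix elements of a product $u_i(z_1)w_j(z_2)$ of two components lie in the field $\mathbf C((z_1))((z_2))$, which contains $\mathbf C(z_1,z_2)$. For the opposite order we use $\mathbf C((z_2))((z_1))$. An exchange relation asserts that the matrix elements of both sides are rational functions and that these functions agree.

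Call an expression *regular* if its matrix elements are Laurent polynomials. Call it *symmetric* if they are symmetric rational functions of $z_1,z_2$. A matrix element of $\nabla_rY$ or $\nabla'_rY$ is a finite linear combination of matrix elements of $Y$. Hence **$\nabla_r$ and $\nabla_r'$ preserve both properties.**

### 4.1 The R-matrix

Put $D=qz_1-q^{-1}z_2$ and $D'=qz_2-q^{-1}z_1$. The nonzero entries of $R=R(z_1/z_2)$ are
$$R^{11}_{11}=R^{22}_{22}=-1,\quad R^{33}_{33}=\frac{D'}D,\quad R^{ij}_{ij}=\frac{z_2-z_1}{D}\ \ (i\ne j),\quad R^{ji}_{ij}=\frac{\epsilon_{ij}\kappa}{D}\times\begin{cases}z_2&(i<j),\\z_1&(i>j).\end{cases}$$
Note that $R^{kl}_{ij}=R^{ji}_{lk}$. The crossed matrix $\bar R=R^{-1,st_1}$ has entries
$$\bar R(z)^{kl}_{ij}=(-1)^{[i]([i]+[k])}R(z^{-1})^{li}_{jk}.$$

### 4.2 The graded Faddeev–Zamolodchikov algebra

**Proposition 3.** *With $R$ and $\bar R$ evaluated at $z_1/z_2$, we have*
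$$\phi_j(z_2)\phi_i(z_1)=\epsilon_{ij}\sum_{k,l}R^{kl}_{ij}\,\phi_k(z_1)\phi_l(z_2),\tag{4.1}$$
$$\phi^*_j(z_2)\phi^*_i(z_1)=\epsilon_{ij}\sum_{k,l}R^{ij}_{kl}\,\phi^*_k(z_1)\phi^*_l(z_2),\tag{4.2}$$
$$\psi_i(z_1)\psi_j(z_2)=\epsilon_{ij}\sum_{k,l}R^{kl}_{ij}\,\psi_l(z_2)\psi_k(z_1),\tag{4.3}$$
$$\psi^*_i(z_1)\psi^*_j(z_2)=\epsilon_{ij}\sum_{k,l}R^{ij}_{kl}\,\psi^*_l(z_2)\psi^*_k(z_1),\tag{4.4}$$
$$\psi_i^*(z_1)\phi_j(z_2)=-\epsilon_{ij}\,\phi_j(z_2)\psi_i^*(z_1),\tag{4.5}$$
$$\phi_j(z_2)\phi^*_i(z_1)=\sum_{k,l}\epsilon_{kl}\bar R^{kl}_{ij}\,\phi^*_k(z_1)\phi_l(z_2).\tag{4.6}$$

*Proof.* For $u=\phi$ or $\phi^*$, write $(ab)=u_a(z_1)u_b(z_2)$. For $a\ne b$ put
$$A_{ab}=(ab)+\epsilon_{ab}\,q^{-1}(ba),\qquad B_{ab}=(ab)-\epsilon_{ab}\,q\,(ba).$$
If $D'A_{ab}$ and $B_{ab}$ are symmetric, solving for $(ab)$ and $(ba)$ gives
$$\begin{aligned}
D\,u_a(z_2)u_b(z_1)&=\epsilon_{ab}(z_2-z_1)(ba)+\kappa z_2(ab),\\
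D\,u_b(z_2)u_a(z_1)&=\epsilon_{ab}(z_2-z_1)(ab)+\kappa z_1(ba).
\end{aligned}$$
For $a>b$ these are the entries of (4.1) with $i\ne j$. For $a<b$ they are those of (4.2). The entries with $i=j$ say that $(11)$, $(22)$ and $D'(33)$ are symmetric. So in each case we must show that nine expressions are symmetric.

We write $X\xrightarrow{r}Y$ when $\nabla_rX$ equals $Y$ up to a nonzero constant and a power of $z_1z_2$. Each arrow below is one application of (2.2) and the table.

*Relation (4.1).* By (A.1), $D'(33)$ is symmetric. We have
$$(33)\xrightarrow{2}A_{32}\xrightarrow{1}A_{31}\xrightarrow{2}A_{21}\xrightarrow{0}z_2(32)+qz_1(23)=\frac{q(z_1+z_2)A_{32}-DB_{32}}{q+q^{-1}}.$$
So $D'$ times each term of this chain is symmetric. The last term shows that $DD'B_{32}$ is symmetric. Since $DD'$ is a symmetric polynomial, $B_{32}$ is symmetric. The remaining expressions follow from
$$B_{32}\xrightarrow{1}B_{31}\xrightarrow{2}B_{21}\xrightarrow{1}(11),\qquad B_{32}\xrightarrow{2}(22).$$

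*Relation (4.2).* By (A.2), $(11)$ is symmetric. We have
$$(11)\xrightarrow{1}B_{12}\xrightarrow{2}B_{13}\xrightarrow{1}B_{23}\xrightarrow{0}qz_2(12)+z_1(21)=\frac{qD'A_{12}+(z_1+z_2)B_{12}}{q+q^{-1}}.$$
Thus the three $B_{ab}$ and $D'A_{12}$ are symmetric. The remaining expressions follow from
$$A_{12}\xrightarrow{2}A_{13}\xrightarrow{1}A_{23}\xrightarrow{2}(33),\qquad B_{12}\xrightarrow{1}(22).$$

*Relations (4.3) and (4.4).* By (2.3), the pair $(\nabla'_r,\tau'_r)$ acts on $\psi^*(1/z)$ as $(\nabla_r,\tau_r)$ acts on $\phi(z)$, up to a nonzero constant in each $\nabla_r'$. The same holds for $\psi(1/z)$ and $\phi^*(z)$. These constants do not affect the arrows.

The starting expressions are symmetric by (A.2) and (A.3), since inverting $z_1,z_2$ turns $D$ into $D'/z_1z_2$. Hence $\psi^*(1/z)$ satisfies (4.1) and $\psi(1/z)$ satisfies (4.2). Substituting $(z_1,z_2)\to(1/z_2,1/z_1)$ and using $R^{kl}_{ij}=R^{ji}_{lk}$ gives (4.4) and (4.3).

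*Relation (4.5).* Consider operators $Y$ of definite weight and parity such that
$$\phi_jY=-(-1)^{[j][Y]}Y\phi_j\qquad(j=1,2,3).$$
The operator $\psi_3^*(z_1)$ has this property, because it anticommutes with $\phi_3$ by (A.4) and commutes with $f_1,f_2$ by (2.3).

The property passes from $Y$ to $\nabla'_rY$. Indeed, let $Yt_r=\lambda t_rY$. By (2.3), $[\phi_j,e_r]=t_r\phi'$, where $\phi'$ is a multiple of a component of parity $[j]+[e_r]$. Moving $\phi_j$ to the right gives
$$\phi_j\,\nabla'_rY+(-1)^{[j]([Y]+[e_r])}(\nabla'_rY)\,\phi_j=-(-1)^{[j][Y]}(Yt_r-\lambda t_rY)\phi'=0 .$$
So $\psi_2^*$ and $\psi_1^*$ have the property as well.

*Relation (4.6).* Put
$$P_{ab}=\phi_a(z_2)\phi_b^*(z_1),\qquad Q_{ab}=\phi^*_b(z_1)\phi_a(z_2),\qquad \hat P_{ab}=\frac{P_{ab}}{z_1-z_2},\qquad\hat Q_{ab}=\frac{Q_{ab}}{D'}.$$
Write $X\doteq Y$ if $X$ and $Y$ are regular and equal. For $a\ne b$, let $I_{ab}$ be the assertion $\hat P_{ab}\doteq\epsilon_{ab}\hat Q_{ab}$. Let $I_0,I_1,I_2$ be the assertions
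$$\begin{aligned}
I_0:&\quad G_0:=z_2\hat P_{11}+z_1\hat P_{33}\doteq q(z_1\hat Q_{33}-z_2\hat Q_{11}),\\
I_1:&\quad G_1:=q(\hat P_{11}-\hat P_{22})\doteq q^2\hat Q_{22}-\hat Q_{11},\\
I_2:&\quad G_2:=q(\hat P_{22}+\hat P_{33})\doteq\hat Q_{33}-\hat Q_{22}.
\end{aligned}$$
Formula (A.5) gives $I_{31}$. Applying $\nabla_r$ to both sides gives the other eight:
$$I_{31}\xrightarrow{1}I_{32}\xrightarrow{2}I_2\xrightarrow{1}I_{12}\xrightarrow{2}I_{13}\xrightarrow{0}I_0,\qquad I_{31}\xrightarrow{2}I_{21}\xrightarrow{1}I_1\xrightarrow{2}I_{23}.$$

The $I_{ab}$ are the entries of (4.6) with $i\ne j$. Solving the left and right sides of $I_0,I_1,I_2$ separately, we find
$$\begin{aligned}
P_{11}&=q^{-1}(z_1G_1+z_1G_2)-G_0,&\qquad Q_{11}&=q^{-1}z_1G_1+qz_1G_2-G_0,\\
P_{22}&=q^{-1}(z_2G_1+z_1G_2)-G_0,&q^2Q_{22}&=qz_2G_1+qz_1G_2-G_0,\\
-P_{33}&=q^{-1}(z_2G_1+z_2G_2)-G_0,&q^2Q_{33}&=qz_2G_1+q^3z_2G_2-G_0 .
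\end{aligned}\tag{4.7}$$
Inserting the right sides of $I_0,I_1,I_2$ into the first column yields
$$\begin{pmatrix}P_{11}\\P_{22}\\P_{33}\end{pmatrix}=\frac1{D'}\begin{pmatrix}D'&\kappa z_1&-\kappa z_1\\ \kappa z_2&D'&-\kappa z_1\\-\kappa z_2&-\kappa z_2&D\end{pmatrix}\begin{pmatrix}Q_{11}\\Q_{22}\\Q_{33}\end{pmatrix}.$$
These are the entries of (4.6) with $i=j$. $\square$

### 4.3 The invertibility relations

The last step also showed that every $P_{ab}$ and $Q_{ab}$ is regular. We may therefore specialize $z_1/z_2$ to any nonzero value. Let $(\rho_1,\rho_2,\rho_3)=(0,-1,-1)$.

**Proposition 4.** *On $F$ we have*
$$\phi_i(z)\phi_j^*(z)=-(-1)^{[j]}\delta_{ij},\qquad-\sum_k(-1)^{[k]}\phi_k^*(z)\phi_k(z)=1,\tag{4.8}$$
$$\phi_i^*(q^2z)\phi_j(z)=q^{2\rho_i}\delta_{ij},\qquad\sum_kq^{-2\rho_k}\phi_k(z)\phi_k^*(q^2z)=1 .\tag{4.9}$$

*Proof.* For $a\ne b$, the assertion $I_{ab}$ shows that $P_{ab}$ vanishes at $z_1=z_2$ and $Q_{ab}$ vanishes at $z_1=q^2z_2$. Put $z_2=z$. From (4.7),
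$$\begin{aligned}
C(z)&:=P_{11}=P_{22}=-P_{33}=Q_{11}+Q_{22}-Q_{33}&&\text{at }z_1=z,\\
C'(z)&:=Q_{11}=q^2Q_{22}=q^2Q_{33}=P_{11}+q^2P_{22}+q^2P_{33}&&\text{at }z_1=q^2z .
\end{aligned}$$
We must show that $C=C'=1$.

For $r=0,1,2$ take $j=2,3,1$ respectively. By (2.3), $e_r,f_r,t_r$ supercommute with $\phi_j$ and $\phi_j^*$, so they commute with $P_{jj}$ and $Q_{jj}$. Hence $C$ and $C'$ commute with all of $U'$. They also preserve the labels and commute with $\eta_0$. By Proposition 2(ii) their coefficients are scalars, so it suffices to compute vacuum expectation values $\langle\,\cdot\,\rangle$.

Since $f_1$ and $f_2$ kill $|0\rangle$, all $\phi_j(z)|0\rangle$ and $\phi_j^*(z)|0\rangle$ are power series in $z$. By homogeneity,
$$\langle\hat P_{aa}\rangle\in z_2^{-1}\mathbf C[[z_1/z_2]],\qquad\langle\hat Q_{aa}\rangle\in z_1^{-1}\mathbf C[[z_2/z_1]].$$
Comparing monomials in $I_0,I_1,I_2$ shows that $\langle G_1\rangle=\langle G_2\rangle=0$ and that $\langle G_0\rangle$ is constant. By (4.7), $C=C'=-\langle G_0\rangle=-\langle P_{33}\rangle$, and we may evaluate this constant at $z_1=0$.

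Only the leading terms of the currents contribute to
$$\phi_3^*(0)|0\rangle=f_2f_1|0,-1,0\rangle=-f_2|{-1},-1,0\rangle=\xi_{-1}|{-1},-2,0\rangle .$$
On this vector $(-1)^{m+n}=-1$ and $h_0^{*2}=n=-2$. Therefore
$$\langle P_{33}\rangle=-(q^2z_2)^2\,\langle\eta(q^2z_2)\xi_{-1}\rangle=-1 .\qquad\square$$

Define $\Phi_j=\eta_0\xi_0\,\phi_j\,\eta_0\xi_0$, and define $\Phi_j^*,\Psi_j,\Psi_j^*$ in the same way. We obtain Theorem 4 of [5] without any conjectural hypothesis.

**Theorem 2.** *For every $\alpha\in\mathbf Z$, these operators are the components of intertwiners of irreducible highest weight $U_q(\widehat{sl}(2|1))$-modules,*
$$\begin{aligned}
\Phi(z)&:V(\mu_\alpha)\to V(\mu_{\alpha-1})\otimes V_z,&\qquad\Phi^*(z)&:V(\mu_\alpha)\to V(\mu_{\alpha+1})\otimes V_z^{*S},\\
\Psi(z)&:V(\mu_\alpha)\to V_z\otimes V(\mu_{\alpha-1}),&\Psi^*(z)&:V(\mu_\alpha)\to V_z^{*S}\otimes V(\mu_{\alpha+1}).
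\end{aligned}$$
*They satisfy the graded Faddeev–Zamolodchikov relations (4.1)–(4.6). On each $V(\mu_\alpha)$, the operators $\Phi,\Phi^*$ satisfy the invertibility relations (4.8) and (4.9).*

*Proof.* By Proposition 2, $V(\mu_\alpha)=F_\alpha\cap\operatorname{Ker}\eta_0$. The operators $\phi_j,\phi_j^*,\psi_j,\psi_j^*$ preserve $\operatorname{Ker}\eta_0$, where $\eta_0\xi_0$ is the identity. So on these modules $\Phi_j,\Phi_j^*,\Psi_j,\Psi_j^*$ are their restrictions. The assertions now follow by restriction from section 2.3 and Propositions 3 and 4. $\square$

## Appendix A

We compute the one starting product needed for each of the six relations. The commutators of section 2.2 give
$${:}e^{x(z;\nu)}{:}\ {:}e^{y(w;\nu')}{:}=g_{xy}\ {:}e^{x(z;\nu)+y(w;\nu')}{:}.$$
With $w'=q^{-\nu-\nu'}w$, the factors are
$$g_{h^{*1}h^{*1}}=1,\qquad g_{h^{*1}h^{*2}}=g_{h^{*2}h^{*1}}=\frac1{z-w'},\qquad g_{h^{*2}h^{*2}}=\frac1{(z-qw')(z-q^{-1}w')},\qquad g_{cc}=z-w' .$$
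Changing the sign of one exponent inverts the factor.

Write $\psi_3^*(z)=(\chi_+(z)-\chi_-(z))/\kappa z$, where $\chi_\pm(z)={:}e^{h^{*2}(z;\frac12)}{:}\,\xi(q^{\pm1}z)(-1)^{m+n}$. Each of $\phi_3,\phi_1^*,\psi_1,\chi_\pm$ changes $m+n$ by an odd number. So moving $(-1)^{m+n}$ to the right in a product of two of them contributes a sign $-1$.

In each product below, $N$ denotes the normal ordered product of the two exponentials concerned. It is regular and does not depend on their order.
$$\phi_3(z_1)\phi_3(z_2)=\frac{N}{q^3D'},\tag{A.1}$$
$$\phi_1^*(z_1)\phi_1^*(z_2)=-N,\qquad\psi_1(z_1)\psi_1(z_2)=-N,\tag{A.2}$$
$$\chi_\sigma(z_1)\chi_{\sigma'}(z_2)=-\frac{q\,(q^\sigma z_1-q^{\sigma'}z_2)}{(z_1-z_2)D}\,N\qquad(\sigma,\sigma'=\pm1),\tag{A.3}$$
$$\chi_\sigma(z_1)\phi_3(z_2)=(q^2z_2-q^{-\sigma}z_1)N=-\phi_3(z_2)\chi_\sigma(z_1),\tag{A.4}$$
$$\phi_3(z_2)\phi_1^*(z_1)=q^2(z_1-z_2)N,\qquad\phi_1^*(z_1)\phi_3(z_2)=q^2D'N .\tag{A.5}$$

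By (A.3), the expression $(z_1-z_2)D\,\psi_3^*(z_1)\psi_3^*(z_2)$ is regular and changes sign under $z_1\leftrightarrow z_2$. Hence $D\,\psi_3^*(z_1)\psi_3^*(z_2)$ is symmetric.

## References

[1] I. B. Frenkel and N. Yu. Reshetikhin, Commun. Math. Phys. 146 (1992) 1.

[2] B. Davies, O. Foda, M. Jimbo, T. Miwa and A. Nakayashiki, Commun. Math. Phys. 151 (1993) 89.

[3] M. Jimbo and T. Miwa, *Algebraic Analysis of Solvable Lattice Models*, CBMS 85, AMS, 1995.

[4] K. Kimura, J. Shiraishi and J. Uchiyama, Commun. Math. Phys. 188 (1997) 367; q-alg/9605047, whose numbering we follow.

[5] W.-L. Yang and Y.-Z. Zhang, *Highest weight representations of $U_q(\widehat{sl}(2|1))$ and correlation functions of the $q$-deformed supersymmetric $t$-$J$ model*, Nucl. Phys. B547 (1999) 599.

[6] Y. Asai, M. Jimbo, T. Miwa and Ya. Pugai, J. Phys. A29 (1996) 6595; hep-th/9606095.

[7] T. Kojima, *Commutation relations of vertex operators for $U_q(\widehat{sl}(M|N))$*, arXiv:1807.02273.

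[8] M. Jimbo, Commun. Math. Phys. 102 (1986) 537.

[9] J. Lepowsky and R. L. Wilson, Invent. Math. 77 (1984) 199.

[10] N. Jing, *Quantum Z-algebras and representations of quantum affine algebras*, math/9806043.

[11] V. G. Kac and M. Wakimoto, Commun. Math. Phys. 215 (2001) 631; math-ph/0006007.

[12] H. Yamane, Publ. RIMS 35 (1999) 321.

[13] V. G. Kac, *Vertex Algebras for Beginners*, 2nd ed., AMS, 1998.
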